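\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator*{\esup}{ess\,sup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\begin{center}{\Large\bf When is artificial censoring necessary? Efficient instrumental variables estimation in structural nested failure time models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\centerline{\sc Summary}
\noindent
Structural failure time models allow an instrumental variable to be used with a time-to-event response. Their G-estimators deal with the end of follow-up by artificial censoring, which discards observed events. This loss was a main motivation for structural cumulative survival models. We determine exactly how much of it is unavoidable. Our framework covers baseline instruments, time-varying instruments, and time-varying treatments without unmeasured confounding. We describe all unbiased estimating functions under censoring. They are governed by a horizon, computed by backward recursion, that takes the worst case over future exposures and covariates but the best case over future instruments. Artificial censoring takes the worst case over both. We obtain the semiparametric efficiency bound and construct an estimator that attains it. The estimator uses bounded, Lipschitz estimating functions and needs no model for the outcome, the covariates or the dependence of the exposure on the instrument. With a single baseline instrument and censoring times known at entry, optimally weighted artificial censoring is fully efficient, so no regular estimator can recover the discarded information. With repeated randomization, every artificially censored G-estimator can lose almost all the information in the uncensored data while the new estimator loses almost none.\section{Introduction}

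Estimating the effect of an exposure on survival requires some protection against confounding. This may come from measuring all the confounders, or from an instrumental variable such as randomized assignment. Structural failure time models accommodate both. They suppose that exposure changes the speed at which a subject uses up his or her lifetime. Robins and Tsiatis (1991) fitted them using a baseline instrument, and Robins (1992) did so for time-varying treatments with measured confounders. They are now a standard tool in trials with treatment switching (Latimer et al., 2019).

Their chief difficulty is the end of follow-up. G-estimation transforms each event time to the value it would have had without exposure. The transformed censoring time depends on exposure, and hence on prognosis. The accepted remedy is artificial censoring, also called recensoring: each subject is censored at the earliest transformed time that any exposure history could have produced. Many observed events may be removed in this way (Joffe, 2001; Joffe, Yang and Feldman, 2012), and this is a recognized obstacle to the use of structural nested models (Vansteelandt and Joffe, 2014). Martinussen, Vansteelandt, Tchetgen Tchetgen and Zucker (2017) cite the loss of information as a reason to adopt a structural cumulative survival model instead. That route has since been followed for time-varying treatments (Seaman et al., 2020; Ying and Tchetgen Tchetgen, 2023). It leaves open whether the loss belongs to the failure time model or only to the method used to fit it.

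The closest results known to us are the following. Robins and Tsiatis (1991) showed that their optimal rank estimator attains the semiparametric bound when there is no censoring. Inverse probability of censoring weighting (Robins and Rotnitzky, 1992) has been used in place of artificial censoring by Yang, Pieper and Cools (2020) and by Bu et al. (2026). It requires every event time to have a chance of being observed, which fails when a study closes with subjects still alive. Inverse probability of treatment weighting (Robins, Hern\'an and Brumback, 2000) also avoids artificial censoring, but it fits a marginal model and requires positivity and no unmeasured confounding. Peng and Fine (2006) reduced artificial censoring in a related problem by comparing subjects in pairs. We know of no earlier description of all unbiased estimating functions under administrative censoring, and of no estimator proved to be efficient there.

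In this article we provide both. A G-estimating function is a sum with one term for each visit, and artificial censoring makes each term computable from the data. Our starting point is that only the \emph{sum} needs to be computable, because the unobserved part of one term can be cancelled by later terms. Theorem 1 finds exactly how far this cancellation can go. It also gives the exact range over which the exposure-free survival function is identified. Theorem 2 gives an explicit family of bounded estimating functions that spans all the others. Theorem 3 derives the efficiency bound and shows that our estimator attains it. Section 4 then answers the question in the title. Artificial censoring loses nothing in the design of Robins and Tsiatis, which extends their efficiency result to censored data. It can lose almost everything once a later instrument controls the exposure.

\section{Model specification and estimation}

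\subsection{Basics}

Let $0=t_0<\cdots<t_K=\tau$. At visit $k=0,\ldots,K-1$, held at time $t_k$, we record covariates $L_k$, an instrument $G_k$ and an exposure $X_k\in\mathbb R^q$, in that order. Each may be discrete or continuous. Let $H_k$ contain everything recorded before $G_k$, and let $Z=H_K$ be the complete record. Put $X(t)=X_k$ on $[t_k,t_{k+1})$ and $X(t)=0$ for $t\ge\tau$. The vector $X_k$ may include lagged doses and interactions with covariates. For an event time $\tilde T$, define
\[
S(t;\psi)=\int_0^t e^{\psi^TX(s)}ds,\qquad U=S(\tilde T;\psi).
\]
We write $S(t)$ when $\psi$ is the true value. The model states that
\begin{equation}\label{model}
P(G_k\in dg\mid U,H_k)=\pi_k(dg\mid H_k),\qquad k=0,\ldots,K-1.
\end{equation}
This holds if $U$ is the event time without exposure and the instruments are randomized given the past. Exposures and covariates may depend on $U$ in any way, so there can be unmeasured confounding. We treat $\pi_k$ as known until Corollary 1. A baseline instrument corresponds to constant $G_k$ for $k\ge1$. The absence of unmeasured confounding corresponds to taking $G_k$ to be the treatment itself.

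Follow-up ends at a time $C\le\tau$. We assume that for $t<t_{k+1}$ the event $\{C\le t\}$ is determined by $(H_k,G_k,X_k)$. The leading case is administrative censoring, where $C$ is a component of $L_0$ and may be prognostic. Visit $k$ is attended when
\[
R_k=I(\tilde T>t_k,\ C\ge t_k)
\]
equals one. Note that $R_k$ is a function of $(U,H_k)$. The observed data $O$ consist of $T=\min(\tilde T,C)$, $\delta=I(\tilde T\le C)$ and the variables from the attended visits. We have $n$ independent replicates of $O$. For convenience, the record $Z$ is continued, unobserved, after $T$ in a way that preserves \eqref{model}, with $G_k$ set to a constant if $C<t_k$.

Artificial censoring requires the analyst to know which exposure histories are possible, and we require the same. Formally, let $\mu$ be the law of $Z$. Its null sets are taken as known. The model consists of all $\psi$ and all laws of $(U,Z)$ that satisfy \eqref{model} and have a density with respect to $du\times\mu$.

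\subsection{Unbiased estimating functions}

Call a function of $(u,H_k,G_k)$ \emph{centred} if its integral over $G_k$ with respect to $\pi_k$ is zero. Let $\cD$ be the space of sums
\[
a=\sum_{k=0}^{K-1}h_k(U,H_k,G_k)
\]
of centred, square-integrable terms, and write $M_k=h_0+\cdots+h_k$. By \eqref{model} the terms are orthogonal and have mean zero. Let $\cA$ be the closed subspace of those $a\in\cD$ that are functions of $O$.

The artificial censoring time for visit $k$ is
\[
v_k=\einf\{S(C)\mid H_k,G_k\},
\]
the smallest transformed censoring time that is still possible. Let $\cA^{\ac}\subset\cA$ consist of the sums in which every $h_k$ vanishes when $R_k=0$ and depends on $U$ only through $\min(U,v_k)$. These are the artificially censored G-estimating functions. The class allows arbitrary weights, and censoring times specific to the history and the instrument.

Now define the \emph{horizon} $w_k=w_k(H_k,G_k)$ by backward recursion:
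\begin{equation}\label{horizon}
\bar w_K=S(C),\qquad w_k=\einf(\bar w_{k+1}\mid H_k,G_k),\qquad \bar w_k=\esup(w_k\mid H_k).
\end{equation}
Thus $w_k$ is the longest transformed follow-up that could be guaranteed by choosing the later instruments, whatever the exposures and covariates then do. Replacing the supremum by an infimum gives $v_k$, so $v_k\le w_k$. Put $w_*=\einf\bar w_0$. The technical conditions (i)--(iv) and all proofs are in the Appendix.

\begin{thm}
Assume conditions (i) and (ii), and fix $\psi$ at its true value.
\begin{itemize}
\item[(a)] A bounded function of $O$ has mean zero under every law in the model if and only if it belongs to $\cA$.
\item[(b)] An element of $\cD$ belongs to $\cA$ if and only if, for every $k$, the term $h_k$ vanishes when $R_k=0$ and the partial sum $M_k$ depends on $U$ only through $\min(U,w_k)$.
\item[(c)] The probability $P(U\le u)$ is identified if $u<w_*$, and is not identified if $u>w_*$.
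\end{itemize}
\end{thm}

The constraint in (b) is weaker than artificial censoring in two ways. It applies to partial sums, not single terms, and it takes effect at $w_k$, not $v_k$. Part (c) shows that the horizon is a limit of the data and not of any one method.

\subsection{Estimation}

To reach the horizon we reweight the later instruments towards values that prolong transformed follow-up. Ordinary inverse probability weights could grow exponentially with the number of visits. The following weights do not.

Fix a candidate value $\psi'$ and put $\varphi(x)=x^2/(1+x)$. For $u\ge0$, start from $\bar\chi_K(u)=\max\{S(C;\psi')-u,0\}$ and define
\begin{equation}\label{chi}
\chi_k(u)=\varphi\big[\einf\{\bar\chi_{k+1}(u)\mid H_k,G_k\}\big],\qquad
\bar\chi_k(u)=\int\chi_k(u)\,d\pi_k .
\end{equation}
These functions depend only on $\psi'$, the $\pi_k$ and the set of possible records. The role of $\varphi$ is to make the weights Lipschitz. Let $m$ be the subject's last attended visit. With $0/0=0$, put
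\begin{equation}\label{Omega}
\Omega_k(u)=R_k\,\chi_k(u)\prod_{j=k+1}^m\frac{\chi_j(u)}{\bar\chi_j(u)}
=R_k\,\chi_m(u)\prod_{j=k+1}^m\frac{\chi_{j-1}(u)}{\bar\chi_j(u)} .
\end{equation}
In the first product, each factor is a likelihood ratio for a later instrument, and this will give unbiasedness. In the second, each factor is at most one, so $\Omega_k$ is bounded however many visits there are and however small the instrument probabilities.

Our estimating functions are
\begin{equation}\label{gen1}
\Omega_k(u)\Big\{\bar\chi_k(u)\,\xi(u,H_k,G_k)-\int\chi_k(u)\,\xi(u,H_k,\cdot)\,d\pi_k\Big\}\quad\mbox{at }u=S(T;\psi'),
\end{equation}
and
\begin{equation}\label{gen2}
R_k\Big\{\zeta(H_k,G_k)-\int\zeta(H_k,\cdot)\,d\pi_k\Big\}.
\end{equation}
Here $\zeta$ runs over the indicators of rectangles with rational or infinite corners, and $\xi=\zeta e^{-ju}$ for $j=0,1,\ldots$. The functions \eqref{gen2} do not involve $\psi'$ and serve to reduce variance.

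List all these functions as $a_1(\psi'),a_2(\psi'),\ldots$. By Theorem 2 below, they can be scaled so that $|a_j|$ and its Lipschitz constant in $\psi'$ are at most $j^{-2}$. Let $\mathbf a=(a_1,\ldots,a_n)^T$ and let $\Pn$ denote the sample mean. Choose $\tilde\psi$ to minimize $\|\Pn\mathbf a(\psi')\|$ over the parameter set. Put $\epsilon_n=n^{-1/4}$ and $\alpha_n=n^{-1/8}$, and let $e_l$ be the $l$th unit vector. Let $\hat\Gamma$ be the matrix with columns
\[
-\epsilon_n^{-1}\Pn\{\mathbf a(\tilde\psi+\epsilon_ne_l)-\mathbf a(\tilde\psi)\},\qquad l=1,\ldots,q,
\]
and put
\[
\hat\Sigma=\Pn\{\mathbf a(\tilde\psi)\mathbf a(\tilde\psi)^T\},\qquad
\hat W=(\hat\Sigma+\alpha_n\mathrm{Id})^{-1}\hat\Gamma,\qquad \hat I=\hat W^T\hat\Gamma .
\]
The estimator is
\begin{equation}\label{est}
\hat\psi=\tilde\psi+\hat I^{-1}\hat W^T\Pn\mathbf a(\tilde\psi).
\end{equation}
The use of many moments to approach an efficiency bound goes back to Chamberlain (1987), and the ridge penalty follows Carrasco and Florens (2000). What is new is the family of moments and the proof that it is complete.

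\section{Large sample results}

The first result shows that no information is lost by restricting attention to \eqref{gen1} and \eqref{gen2}.

\begin{thm}
Assume conditions (i)--(iii). Each function \eqref{gen1} or \eqref{gen2} is bounded and is Lipschitz in $\psi'$, uniformly in the data. It has mean zero under every law in the model with parameter $\psi'$. At $\psi'=\psi$, the linear span of these functions is dense in $\cA$.
\end{thm}

Let $p(u\mid Z)$ be the conditional density of $U$. If $(\tilde T,Z)$ were fully observed, the score for $\psi$ would be
\begin{equation}\label{score}
\dot\ell=X(\tilde T)+D\,\partial_u\log p(U\mid Z),\qquad D=\int_0^{\tilde T}X(t)e^{\psi^TX(t)}dt .
\end{equation}
Let $\ell^*$ be its componentwise projection on $\cA$, and put $I^*=E(\ell^*\ell^{*T})$.

\begin{thm}
Under conditions (i) and (ii), $\ell^*$ is the efficient score for $\psi$ and $I^*$ is the efficient information. Under conditions (i)--(iv),
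\[
n^{1/2}(\hat\psi-\psi)=(I^*)^{-1}n^{-1/2}\sum_{i=1}^n\ell^*(O_i)+o_p(1),\qquad \hat I=I^*+o_p(1).
\]
Hence $\hat\psi$ is regular and asymptotically normal with variance $(I^*)^{-1}$, and no regular estimator has smaller asymptotic variance.
\end{thm}

Efficiency holds at every law satisfying the conditions, and not merely under a working model. No smoothness in the covariates is assumed. Wald intervals can be based on $\hat I^{-1}/n$.

In observational studies the instrument distribution must be estimated. This has no asymptotic cost.

\begin{cor}
The efficient information remains $I^*$ when the $\pi_k$ are unknown. Suppose that they follow a parametric model, indexed by $\theta$, whose log densities have bounded first and second derivatives. If the construction of Section 2.3 is applied to $(\psi,\theta)$, and conditions (i)--(iv) hold for this pair, then the expansion in Theorem 3 holds for the resulting $\hat\psi$.
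\end{cor}

\section{Efficiency of artificial censoring}

Let $I^{\ac}$ and $I^\circ$ be defined like $I^*$, by projection on $\cA^{\ac}$ and on $\cD$. Then $I^{\ac}$ is the information used by the best artificially censored G-estimator, and $I^\circ$ is the information when nothing is censored. Clearly $I^{\ac}\le I^*\le I^\circ$. Table 1 compares $v_k$ and $w_k$ in three designs.

\begin{table}[ht]
\caption{Largest value of $U$ at which the two instrument groups at visit $k$ can be compared. The instrument and exposure are binary, $C=\tau$ and $r=e^\psi<1$.}
\begin{center}\small
\begin{tabular}{|p{5.3cm}|c|c|}
\hline
Design & $\min_g v_k$ & $\min_g w_k$\\
\hline
Baseline instrument; exposure throughout follow-up is possible & $r\tau$ & $r\tau$\\
\hline
Instrument at each visit; both exposures are always possible & $S(t_k)+r(\tau-t_k)$ & $S(t_k)+r(\tau-t_k)$\\
\hline
Instrument at each visit; exposure is possible only if $G_k=1$, as when $X_k=G_k$ & $S(t_k)+r(\tau-t_k)$ & $S(t_k)+r(t_{k+1}-t_k)+\tau-t_{k+1}$\\
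\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Designs in which it is efficient}

For a baseline instrument write $L=L_0$ and $G=G_0$. Let $\lambda(u\mid L)$ be the hazard of $U$, and put
\[
\bar D(u)=E(D\mid U=u,L,G),\qquad \beta(u)=\frac{\partial_u\{\lambda(u\mid L)\bar D(u)\}}{\lambda(u\mid L)} .
\]
Let $\bar\beta(u)$ be the $\pi_0$-average of $\beta(u)$ over the instrument values $g$ with $v_0(L,g)>u$.

\begin{prop}
Assume conditions (i) and (ii). If $v_k=w_k$ whenever $\pi_k$ is not a point mass, then $\cA^{\ac}=\cA$ and $I^{\ac}=I^*$. This is always the case for a baseline instrument, and the efficient score is then
\[
\ell^*=\int_0^{v_0(L,G)}\{\beta(u)-\bar\beta(u)\}\{dI(U\le u)-I(U\ge u)\lambda(u\mid L)du\}.
\]
\end{prop}

This is a weighted log-rank score, artificially censored within each instrument group. In the design of Robins and Tsiatis (1991), the information loss noted by Martinussen et al. (2017) is therefore a property of the model. Once the weights and censoring times are chosen as above, no regular estimator can do better without further assumptions.

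One such assumption is ignorable censoring. If subjects leave at the visits at random given their history, the decision to leave can be included in $G_k$. The supremum in \eqref{horizon} then selects continued follow-up, so the horizon depends on the longest possible follow-up and not on the subject's own. Theorem 3 gives the efficient estimator in this case too.

\subsection{Designs in which it is not}

In the last row of Table 1 the horizon lies well beyond the artificial censoring time. With $r=1/2$ and frequent visits, the usable part of the remaining follow-up is nearly doubled. The gain in efficiency is unbounded, however small the effect of exposure.

\begin{prop}
Let $\psi<0$ and $\epsilon>0$. There is a trial with two visits, binary treatments $X_k=G_k$ and one binary time-varying confounder, satisfying conditions (i)--(iii), in which
\[
P(\delta=0)<\epsilon,\qquad I^{\ac}<\epsilon I^\circ,\qquad I^*>(1-\epsilon)I^\circ .
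\]
\end{prop}

In this trial, events occur late and only a few subjects are treated at the second visit. The mere possibility of that treatment forces artificial censoring of nearly every event. Reweighting the subjects who were not treated at the second visit achieves unbiasedness at almost no cost.

\section{Concluding remarks}

Artificial censoring is needed to guard against future exposures that the instruments cannot control. It is not needed for those they can control. The recursion \eqref{horizon} makes this distinction exact, and the estimator \eqref{est} uses all the information that remains.

The results have limits. Exposures are bounded and change only at scheduled visits, although events occur in continuous time. The instrument distribution must be known or correctly modelled. If the analyst allows records that are in fact impossible, the estimating functions remain unbiased but may lose efficiency. The basis and tuning sequences in Section 2.3 were chosen to keep the proofs short, and we have not studied their behaviour in finite samples. In practice a few functions of the form \eqref{gen1} could be added to a conventional G-estimator. With optimal weighting, this cannot increase the asymptotic variance.

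\section*{Appendix: Technical conditions and proofs}

\noindent Technical conditions:
\begin{itemize}
\item[(i)] All variables take values in Euclidean spaces, the $X_k$ are bounded, and $\psi$ is interior to a compact parameter set $\Psi$. Fix a constant $u_1$ exceeding $S(\tau;\psi')$ for all $\psi'$ within distance one of $\Psi$.
\item[(ii)] The density $p(u\mid Z)$ is positive and continuously differentiable on $(0,\infty)$, and $E[\{U\partial_u\log p(U\mid Z)\}^2]<\infty$. Also $P(U>u_1\mid Z)\ge c_0$ for a constant $c_0>0$.
\item[(iii)] For each $\epsilon>0$ there is $c(\epsilon)>0$ such that $P(w_k>\bar w_k-\epsilon\mid H_k)\ge c(\epsilon)$ for all $k\ge1$.
\item[(iv)] $I^*$ is nonsingular, and for each $\psi'\ne\psi$ in $\Psi$ some $a_j(\psi')$ has nonzero mean.
\end{itemize}
Condition (iii) is automatic for a baseline instrument. It also holds for discrete instruments whose nonzero probabilities are bounded below. Condition (iv) expresses relevance of the instruments. Its second part is used only for the initial estimator $\tilde\psi$.

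Write $\cF_k=\sigma(U,H_k)$ and $\cG_k=\sigma(U,H_k,G_k)$, with $\cG_{-1}$ trivial. Relations between random variables hold almost surely. By (ii), the true law has the same null sets as $du\times\mu$. We repeatedly use the following fact:
\begin{equation}\label{last}
\delta=0\quad\mbox{implies}\quad w_m\le S(C)<U,
\end{equation}
where $m$ is the last attended visit. Indeed, $S(C)$ is then determined by $H_{m+1}$, so that $\bar w_{m+1}=S(C)$.

\subsection*{Proof of Theorem 1}

(a) Decompose a square-integrable function with mean zero into martingale increments along $\cF_0\subset\cG_0\subset\cF_1\subset\cdots\subset\cF_K$. The steps from $\cF_k$ to $\cG_k$ make up $\cD$. The other steps make up its orthogonal complement
\[
\cT=\Big\{\sum_{k=0}^Ks_k:\ s_k\in L^2(\cF_k),\ E(s_k\mid\cG_{k-1})=0\Big\}.
\]
Sums with bounded $s_k$ are dense in $\cT$. For such sums and small $\eta$, the law
\begin{equation}\label{path}
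dP_\eta=\prod_k(1+\eta s_k)\,dP
\end{equation}
satisfies \eqref{model}, because no factor changes the conditional law of an instrument. If $a$ has mean zero under every $P_\eta$, differentiation at $\eta=0$ shows that $a$ is orthogonal to $\cT$. Hence $a\in\cD$. Conversely, a bounded $a\in\cD$ has bounded centred terms, and these have mean zero under every law in the model.

(b) Suppose that the stated conditions hold. If $\delta=1$, then $U=S(T)$ and $a=\sum_kR_kh_k$ is known. If $\delta=0$, then $U>S(C)\ge w_{K-1}$. The value of $a=M_{K-1}$ is then unchanged when $U$ is replaced by a fixed $u>u_1$. The terms with $t_k>C$ vanish because $G_k$ is constant, and the other terms involve attended visits only. So $a$ is a function of $O$.

Conversely, let $a\in\cA$. If $C<t_k$ then $h_k=0$, as just noted. On the event $\{\tilde T\le t_k\}\in\cF_k$, the data are a function of $(U,H_k)$. There $h_k=E(a\mid\cG_k)-E(a\mid\cF_k)=0$. Thus $h_k=R_kh_k$.

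Next fix $u<u'$, outside a Lebesgue null set of pairs, and put
\[
\Delta_k=M_k(u,H_k,G_k)-M_k(u',H_k,G_k).
\]
We show by backward induction that $\Delta_k=0$ on $\{w_k<u\}$, which is the assertion. The data do not depend on $U$ when $U>S(C)$, so $\Delta_{K-1}=0$ on $\{\bar w_K<u\}$. Suppose that $\Delta_k=0$ on $\{\bar w_{k+1}<u\}$. On $\{w_k<u\}$ this event has positive probability given $(H_k,G_k)$. Since $\Delta_k$ is a function of $(H_k,G_k)$, it vanishes on $\{w_k<u\}$. On $\{\bar w_k<u\}$ we have $w_k<u$ for $\pi_k$-almost every instrument value. Hence $\Delta_{k-1}=\int\Delta_k\,d\pi_k=0$ there, which completes the induction.

(c) Let $u<w_*$. Put $\gamma_k=I(w_k>u)/P(w_k>u\mid H_k)$ if $R_k=1$ and the denominator is positive, and $\gamma_k=1$ otherwise. Let $\gamma=\prod_k\gamma_k$. By \eqref{model}, $E(\gamma\mid U)=1$ under every law in the model. If $\gamma>0$, then successively $\bar w_0>u$, $w_0>u$, $\bar w_1>u$, and so on up to $w_m>u$. By \eqref{last}, a censored subject with $\gamma>0$ has $U>u$. Therefore
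\[
P(U\le u)=E[\gamma\,\delta\,I\{S(T)\le u\}].
\]

Now let $w_*<v<u$. Define a law $\nu$ for $Z$ as follows. Draw $H_0$ from $\mu$ conditioned on $\bar w_0<v$. At each visit draw $G_k$ from $\pi_k$, so that $w_k\le\bar w_k<v$. Then draw $H_{k+1}$ from its conditional law under $\mu$, further conditioned on $\bar w_{k+1}<v$. This event has positive conditional probability. Thus $\nu\ll\mu$, and $S(C)<v$ under $\nu$.

Let $Q_1$ and $Q_2$ be laws under which $Z\sim\nu$ and $U$ is independent of $Z$, uniform on $(v,u)$ and on $(u,u+1)$ respectively. Every subject is censored under both, so they give the same law to $O$. Mixing preserves \eqref{model}. For every $\eta\in(0,1)$, the two laws $(1-\eta)P+\eta Q_i$ therefore belong to the model and agree on $O$. Their values of $P(U\le u)$ differ by $\eta$. \hfill$\Box$

\subsection*{Proof of Theorem 2}

\noindent{\it Step 1: boundedness and continuity.} We have $0\le\varphi(x)\le x$ and $0\le\varphi'\le1$. Essential infima and averages preserve Lipschitz constants. So all the functions in \eqref{chi} take values in $[0,u_1]$ and are uniformly Lipschitz in $(u,\psi')$. Each ratio $\chi_{j-1}/\bar\chi_j$ has the form $\varphi(x)/y$ with $0\le x\le y$. On this convex set, $\varphi(x)/y$ is at most one and its partial derivatives are bounded by two. The second form of \eqref{Omega} now shows that $\Omega_k\le u_1$ and that $\Omega_k$ is Lipschitz. Since $S(T;\psi')$ is Lipschitz in $\psi'$, so is \eqref{gen1}.

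\medskip
\noindent{\it Step 2: unbiasedness.} Take any law in the model and evaluate everything at its parameter. Backward induction gives
\begin{equation}\label{upper}
\chi_k(u)\le\max(w_k-u,0).
\end{equation}
If $\delta=0$, then \eqref{last} and \eqref{upper} show that $\chi_m$, and hence $\Omega_k$, vanishes at both $S(T)$ and $U$. If $\delta=1$, then $S(T)=U$. We may therefore evaluate \eqref{gen1} at $u=U$, and we do so from now on.

Put $\rho_j=\chi_j/\bar\chi_j$ if $R_j\bar\chi_j>0$, and $\rho_j=1$ otherwise. Put $\omega_k=\prod_{j>k}\rho_j$. Each $\rho_j-1$ is centred. Since $\chi_{j-1}>0$ implies $\bar\chi_j>0$, we have $\Omega_k=R_k\chi_k\omega_k$. The function
\[
b=R_k\chi_k\Big(\bar\chi_k\xi-\int\chi_k\xi\,d\pi_k\Big)
\]
is centred, and \eqref{gen1} equals
\[
b\,\omega_k=b+\sum_{j>k}b\,\rho_{k+1}\cdots\rho_{j-1}(\rho_j-1).
\]
Each term is centred, and is bounded by the argument of Step 1. So \eqref{gen1} has mean zero. The same is immediate for \eqref{gen2}. At the true law both belong to $\cA$.

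\medskip
\noindent{\it Step 3: $\chi_k(u)>0$ if and only if $u<w_k$.} One direction is \eqref{upper}. For the other, we show that for each $\epsilon>0$, $\chi_k(u)$ is bounded below by a positive constant on $\{u\le w_k-\epsilon\}$. The corresponding statement for $\bar\chi_K$ and $\bar w_K$ is clear. If it holds for $\bar\chi_{k+1}$ and $\bar w_{k+1}$, then it holds for $\chi_k$ and $w_k$, because $w_k\le\bar w_{k+1}$. For $k\ge1$ and $u\le\bar w_k-\epsilon$, condition (iii) gives $P(u\le w_k-\epsilon/2\mid H_k)\ge c(\epsilon/2)$. So the statement holds for $\bar\chi_k$ and $\bar w_k$.

\medskip
\noindent{\it Step 4: splitting $\cA$.} Let $\cC$ be the space of sums $\sum_kR_kc_k(H_k,G_k)$ with centred, square-integrable $c_k$. It lies in the closed span of \eqref{gen2}. Let $\cA_0$ consist of those $a\in\cA$ for which $M_k=0$ on $\{U>w_k\}$ for all $k$. It is closed. It contains the functions \eqref{gen1}, by Theorem 1(b) and because their terms vanish for $u>u_1$.

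We claim that $\cA=\cC+\cA_0$. Let $a\in\cA$. By Theorem 1(b), $h_k$ equals some centred $c_k(H_k,G_k)$ for all $u>u_1$. By (ii), $Ec_k^2\le Eh_k^2/c_0$. The partial sums of $a-\sum_kR_kc_k\in\cA$ vanish for $u>u_1$. By Theorem 1(b) again, they vanish for $u>w_k$. This proves the claim.

\medskip
\noindent{\it Step 5: the functions \eqref{gen1} span $\cA_0$.} Let $a\in\cA_0$ be orthogonal to all of them. We show that $a=0$. Define
\[
N_k=E(a\,\omega_k\mid\cG_k)\ \mbox{ on }\{\chi_k>0\},\qquad
\bar N_k=E(a\,\rho_k\omega_k\mid\cF_k)\ \mbox{ on }\{\bar\chi_k>0\},
\]
and set them to zero elsewhere. They are well defined because $\chi_k\omega_k$ and $\bar\chi_k\rho_k\omega_k$ are at most $u_1$. In particular, $\chi_kN_k$ is square integrable. By \eqref{model}, orthogonality of $a$ to \eqref{gen1} reads
\[
E\Big[R_k\,\xi\,\chi_k\Big(\bar\chi_kN_k-\int\chi_kN_k\,d\pi_k\Big)\Big]=0 .
\]
The functions $\xi$ are closed under products, include the constant one, and generate $\cG_k$. Their span is therefore dense in $L^2(\cG_k)$. When $R_k=1$ we have $\int\chi_kN_k\,d\pi_k=\bar\chi_k\bar N_k$. It follows that
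\begin{equation}\label{flat}
N_k=\bar N_k\quad\mbox{on }\{R_k\chi_k>0\}.
\end{equation}

By Step 3, $M_k\ne0$ implies $\chi_k>0$. We prove by backward induction that
\[
E(a^2\mid\cG_k)=M_kN_k .
\]
For $k=K-1$ this holds because $M_{K-1}=a$ and $\omega_{K-1}=1$. Suppose that it holds at $k$, and put $M_{-1}=0$. We claim that
\begin{equation}\label{back}
E(a^2\mid\cF_k)=E(M_kN_k\mid\cF_k)=M_{k-1}\bar N_k .
\end{equation}
On $\{R_k=1\}$ this follows from \eqref{flat} and $E(M_k\mid\cF_k)=M_{k-1}$. On $\{R_k=0\}$ it follows from $M_k=M_{k-1}$ and $\rho_k=1$. For $k\ge1$, $M_{k-1}\neq0$ implies $\bar\chi_k\ge\chi_{k-1}>0$. Conditioning \eqref{back} on $\cG_{k-1}$ therefore gives the statement at $k-1$. Finally, \eqref{back} at $k=0$ gives $Ea^2=0$. \hfill$\Box$

\subsection*{Proof of Theorem 3}

References in this proof are to van der Vaart (1998).

\medskip
\noindent{\it The bound.} Hold the law of $(U,Z)$ fixed. With parameter $\psi'$, the density of $(\tilde T,Z)$ with respect to $dt\times\mu$ is
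\[
p_{\psi'}(t,z)=p\{S(t;\psi')\mid z\}\,e^{\psi'^TX(t)} .
\]
It is positive and continuously differentiable in $\psi'$, with score \eqref{score}. As a function of $(U,Z)$, the score is almost surely continuous at each $\psi'$. It is bounded by a multiple of $1+U|\partial_u\log p(U\mid Z)|$. The Fisher information is therefore continuous, and Lemma 7.6 gives differentiability in quadratic mean:
\begin{equation}\label{dqm}
r_d:=2\{(p_{\psi+d}/p_\psi)^{1/2}-1\}=d^T\dot\ell+o(|d|)\quad\mbox{in }L^2(P).
\end{equation}

The map that sends $f(u,z)$ to $f\{S(t;\psi'),z\}e^{\psi'^TX(t)/2}$ is an isometry of $L^2(du\times\mu)$ and is strongly continuous in $\psi'$. Hence the path combining $\psi+\eta d$ with \eqref{path} is differentiable in quadratic mean, with score $d^T\dot\ell+\sum_ks_k$. The data $O$ are a fixed function of $(\tilde T,Z)$. Their scores are therefore the conditional expectations of these scores given $O$ (Section 25.5).

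A mean-zero function of $O$ is orthogonal to all nuisance scores $E(\sum_ks_k\mid O)$ exactly when it is orthogonal to $\cT$, that is, when it belongs to $\cA$. The projection of $E(\dot\ell\mid O)$ on $\cA$ is $\ell^*$, which is thus the efficient score. The lower bound follows from Lemma 25.25 and the convolution theorem (Theorem 25.20).

\medskip
\noindent{\it The initial estimator.} We regard $\mathbf a$ as the whole sequence $(a_j)$ in the space $\ell^2$. Truncation at $j=n$ changes it by $O(n^{-3/2})$, which is absorbed in every remainder below. Define $A:\ell^2\to L^2(P)$ by $Ax=x^T\mathbf a(\psi)$. Then $A^*f=E\{\mathbf a(\psi)f\}$, and we put $\Sigma=A^*A$. By Theorem 2, the range of $A$ is dense in $\cA$.

Unbiasedness at $\psi+d$ says that $E\{\mathbf a(\psi+d)(1+r_d+r_d^2/4)\}=0$. Since $\mathbf a$ is bounded and Lipschitz,
\begin{equation}\label{mean}
E\mathbf a(\psi+d)=-A^*r_d+O(|d|^2).
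\end{equation}
If $A^*(d^T\dot\ell)=0$, then $d^T\ell^*=0$ and so $d=0$. Together with \eqref{dqm}, \eqref{mean}, condition (iv) and compactness, this gives $\|E\mathbf a(\psi')\|\ge c|\psi'-\psi|$ on $\Psi$ for some $c>0$.

For real functions $f(\psi')$ of the data with Lipschitz constant $B$, Example 19.7 and Corollary 19.35 give
\begin{equation}\label{max}
E\sup_{|\psi'-\psi|\le s}|(\Pn-E)\{f(\psi')-f(\psi)\}|\le c_qBs\,n^{-1/2},
\end{equation}
where $c_q$ depends only on $q$. Apply this to each $a_j$ and sum over $j$. We obtain $\sup_\Psi\|(\Pn-E)\mathbf a\|=O_p(n^{-1/2})$. Hence $\tilde\psi-\psi$ and $\|\Pn\mathbf a(\tilde\psi)\|$ are both $O_p(n^{-1/2})$.

\medskip
\noindent{\it The weights.} Let $\dot\ell_n$ have components $r_{\epsilon_ne_l}/\epsilon_n$. By \eqref{dqm}, $\dot\ell_n\to\dot\ell$ in $L^2(P)$. Define the nonrandom quantities
\[
\Gamma_n=A^*\dot\ell_n^T,\qquad W_n=(\Sigma+\alpha_n\mathrm{Id})^{-1}\Gamma_n,
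\]
and put $\ell_n^*=W_n^T\mathbf a(\psi)$. By the spectral theorem, $\|W_n\|=O(\alpha_n^{-1/2})$. By the same theorem, the operators $A(\Sigma+\alpha_n\mathrm{Id})^{-1}A^*$ are contractions that converge strongly to the projection on $\cA$. Therefore
\[
\ell_n^*\to\ell^*\ \mbox{ in }L^2(P),\qquad W_n^T\Gamma_n=E(\ell_n^*\dot\ell_n^T)\to I^* .
\]

Replacing $\tilde\psi$ by $\psi$ changes $\hat\Gamma$ by $O_p(n^{-1/2}/\epsilon_n)$. What remains is an average of bounded variables, with mean $\Gamma_n+O(\epsilon_n)$ by \eqref{mean}. So $\hat\Gamma-\Gamma_n=O_p(n^{-1/4})$. Similarly, $\hat\Sigma-\Sigma=O_p(n^{-1/2})$ in Hilbert--Schmidt norm. It follows that
\[
\hat W-W_n=(\hat\Sigma+\alpha_n\mathrm{Id})^{-1}\{\hat\Gamma-\Gamma_n-(\hat\Sigma-\Sigma)W_n\}=O_p(n^{-1/8}),
\]
and hence that $\hat I=I^*+o_p(1)$.

\medskip
\noindent{\it The expansion.} By the last display, $\hat W^T\Pn\mathbf a(\tilde\psi)$ equals, up to $o_p(n^{-1/2})$,
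\[
\Pn\ell_n^*+W_n^TE\mathbf a(\psi')\big|_{\psi'=\tilde\psi}+(\Pn-E)W_n^T\{\mathbf a(\tilde\psi)-\mathbf a(\psi)\}.
\]
The first term is $\Pn\ell^*+o_p(n^{-1/2})$. By \eqref{mean}, with $d=\tilde\psi-\psi$ held fixed in the expectation, the second is
\[
-E(\ell_n^*r_d)+O_p(\alpha_n^{-1/2}n^{-1})=-I^*(\tilde\psi-\psi)+o_p(n^{-1/2}).
\]
By \eqref{max}, the third is $O_p(\alpha_n^{-1/2}n^{-1})$. Substitution in \eqref{est} gives the expansion. Regularity follows from Lemma 25.23. \hfill$\Box$

\subsection*{Proof of Corollary 1}

When the $\pi_k$ are unknown, the additional nuisance scores span the closure of $\cC$. A bounded element of $\cC$ is a fixed function of the data with mean zero for every $\psi'$. It is therefore orthogonal to $\dot\ell$. Since $\cC\subset\cA$, it is also orthogonal to $\ell^*$. So the efficient score is unchanged.

In the parametric model, the recursion \eqref{chi} is also Lipschitz in $\theta$. The functions \eqref{gen1} and \eqref{gen2} are then bounded, Lipschitz and unbiased at every parameter value, and \eqref{dqm} holds jointly in $(\psi,\theta)$. The proof of Theorem 3 applies unchanged. The full-data score for $\theta$ has the form $\sum_kc_k(H_k,G_k)$ with centred $c_k$. By Theorem 1(b), $\sum_k(1-R_k)c_k$ is orthogonal to $\cA$. The projected score for $\theta$ is thus $\sum_kR_kc_k\in\cC$, and the joint information matrix is block diagonal. \hfill$\Box$

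\subsection*{Proof of Proposition 1}

Let $a\in\cA$ and let $h_k$ be its first nonzero term. Then $h_k=M_k$. This term vanishes where $\pi_k$ is a point mass. Elsewhere, by Theorem 1(b), it depends on $U$ only through $\min(U,w_k)=\min(U,v_k)$. So $h_k\in\cA^{\ac}$. Subtract it and repeat to obtain $a\in\cA^{\ac}$. For a baseline instrument, the suprema in \eqref{horizon} are trivial for $k\ge1$, so $w_0=v_0$.

For the formula we use the representation of Ritov and Wellner (1988) and Efron and Johnstone (1990), conditionally on $(L,G)$. Every square-integrable $h(U,L,G)$ can be written uniquely as
\[
h=E(h\mid L,G)+\int\beta_h(u)\{dI(U\le u)-I(U\ge u)\lambda(u\mid L)du\},
\]
where $\beta_h(u)=h(u)-E(h\mid U>u,L,G)$. The integral has second moment $E\{\beta_h(U)^2\}$, and every square-integrable $\beta_h$ occurs. The law of $U$ given $(L,G)$ does not depend on $G$. So $h\in\cA$ if and only if $E(h\mid L,G)$ and $\beta_h$ are centred and $\beta_h(u)=0$ for $u>v_0$.

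Take $h=E(\dot\ell\mid U,L,G)$. Then $E(h\mid L,G)=0$, because the law of $Z$ does not involve $\psi$. Projection on $\cA$ acts separately at each $(u,L)$, and replaces $\beta_h$ by $I(u<v_0)(\beta_h-\bar\beta_h)$.

It remains to show that $\beta_h=\beta$. Regard $D$ as a function of $(u,Z)$. Then $\partial_uD=X(\tilde T)$, so
\begin{equation}\label{div}
p(u\mid Z)\,\dot\ell=\partial_u\{p(u\mid Z)D\}.
\end{equation}
By (ii), $u\,p(u\mid Z)$ has an integrable derivative. It therefore has limits at $0$ and $\infty$, and these are zero because $p$ is integrable. Since $|D|$ is at most a multiple of $u$, the same holds for $pD$. Let $f$ be the density of $U$ given $L$. Averaging \eqref{div} gives $fh=\partial_u(f\bar D)$ and $E(h\mid U>u,L,G)=-\lambda\bar D$. Hence $\partial_u(\lambda\bar D)=\lambda(h+\lambda\bar D)=\lambda\beta_h$. \hfill$\Box$

\subsection*{Proof of Proposition 2}

Take $t_1=1$, $C=\tau=3$, no baseline covariates and $r=e^\psi<1$. The treatment sequences $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ give
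\[
S(C)=3,\qquad w:=2+r,\qquad v:=1+2r,\qquad 3r,
\]
respectively. Fix $u_0\in(v,w)$ and let $\kappa\ge2$. Let $V=(U/u_0)^\kappa$ be standard exponential, and write $F$ and $f$ for the distribution function and density of $U$. Put
\[
P(G_0=1)=\frac12,\qquad P(L_1=1\mid U,G_0)=\frac14+\frac{F(U)}2,\qquad P(G_1=1\mid H_1)=\frac{1+L_1}{2\kappa}.
\]
Then $f/2\le p(\cdot\mid Z)\le3f/2$, and conditions (i)--(iii) hold. From $0\le D\le U$ and $uf(u)\le\kappa$ we obtain
\begin{equation}\label{env}
|\dot\ell|\le\kappa(3+V).
\end{equation}
We let $\kappa\to\infty$. Then $U\to u_0$ in probability, and $P(\delta=0)\le1/\kappa+P(U>w)\to0$.

\medskip
\noindent{\it Uncensored information.} The function $g=(2G_0-1)F(U)$ belongs to $\cD$, and $|g|\le1$. By \eqref{div} and integration by parts, $E(g\dot\ell)=-E\{(2G_0-1)f(U)D\}$. We have $D=rG_0$ on $\{G_1=0,U>1\}$, an event whose probability tends to one. Both $f(U)$ and $f(U)D$ are at most $\kappa$, and $Ef(U)/\kappa\to1/(4u_0)$. Hence $E(g\dot\ell)/\kappa\to-r/(8u_0)$, and
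\[
\liminf I^\circ/\kappa^2>0 .
\]

\noindent{\it Artificial censoring.} At either visit, $v_k\le v$ when $G_k=1$. A centred term is determined by its value at $G_k=1$. So every element of $\cA^{\ac}$ is a function of $\min(U,v)$ and $Z$. Since $E(\dot\ell\mid Z)=0$, the Cauchy--Schwarz inequality gives
\[
I^{\ac}\le E\big[E\{\dot\ell\mid\min(U,v),Z\}^2\big]\le E\Big\{\frac{\dot\ell^2I(U\le v)}{P(U>v\mid Z)}\Big\}.
\]
Here $P(U>v\mid Z)\ge1/(2e)$, and $|\dot\ell|\le4\kappa$ on $\{U\le v\}$. Thus $I^{\ac}\le32e\kappa^2(v/u_0)^\kappa=o(\kappa^2)$.

\medskip
\noindent{\it Efficient information.} Let $h_0+h_1$ be the projection of $\dot\ell$ on $\cD$. By \eqref{env}, $|h_0|\le\kappa(3+V)$. Since $P(G_1=1\mid H_1)\le1/\kappa$, \eqref{env} also gives $Eh_1^2=O(\kappa)$. Put
\[
a=h_0I(U<w)\rho,\qquad \rho=1-R_1+R_1\frac{I(G_1=0)}{P(G_1=0\mid H_1)} .
\]
Then $a\in\cD$. A censored subject has either $G_1=1$ or $U>w$, so $a=0$ when $\delta=0$. Hence $a\in\cA$. As $E\{(\rho-1)^2\mid\cF_1\}\le2/\kappa$,
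\[
E(a-h_0)^2\le\frac2\kappa Eh_0^2+E\{h_0^2I(U\ge w)\}=o(\kappa^2).
\]
Since $\cA\subset\cD$, we conclude that $I^\circ-I^*\le E(h_0+h_1-a)^2=o(\kappa^2)$. All three assertions therefore hold for large $\kappa$. \hfill$\Box$

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

Bu, Q., Su, W., Zhang, X., Zhao, X. and Liu, Z. (2026). Identification and inference for structural accelerated failure time models via instrument interactions. arXiv:2605.28341.

Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. \textit{Econometric Theory} \textbf{16}, 797--834.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \textit{Journal of Econometrics} \textbf{34}, 305--334.

Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. \textit{Annals of Statistics} \textbf{18}, 38--62.

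Joffe, M. M. (2001). Administrative and artificial censoring in censored regression models. \textit{Statistics in Medicine} \textbf{20}, 2287--2304.

Joffe, M. M., Yang, W. P. and Feldman, H. (2012). G-estimation and artificial censoring: problems, challenges, and applications. \textit{Biometrics} \textbf{68}, 275--286.

Latimer, N. R., White, I. R., Abrams, K. R. and Siebert, U. (2019). Causal inference for long-term survival in randomised trials with treatment switching: should re-censoring be applied when estimating counterfactual survival times? \textit{Statistical Methods in Medical Research} \textbf{28}, 2475--2493.

Martinussen, T., Vansteelandt, S., Tchetgen Tchetgen, E. J. and Zucker, D. M. (2017). Instrumental variables estimation of exposure effects on a time-to-event endpoint using structural cumulative survival models. \textit{Biometrics} \textbf{73}, 1140--1149. arXiv:1608.00818.

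Peng, L. and Fine, J. P. (2006). Rank estimation of accelerated lifetime models with dependent censoring. \textit{Journal of the American Statistical Association} \textbf{101}, 1085--1093.

Ritov, Y. and Wellner, J. A. (1988). Censoring, martingales, and the Cox model. \textit{Contemporary Mathematics} \textbf{80}, 191--219.

Robins, J. M. (1992). Estimation of the time-dependent accelerated failure time model in the presence of confounding factors. \textit{Biometrika} \textbf{79}, 321--334.

Robins, J. M., Hern\'an, M. A. and Brumback, B. (2000). Marginal structural models and causal inference in epidemiology. \textit{Epidemiology} \textbf{11}, 550--560.

Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In \textit{AIDS Epidemiology: Methodological Issues}, 297--331. Boston: Birkh\"auser.

Robins, J. M. and Tsiatis, A. A. (1991). Correcting for non-compliance in randomized trials using rank preserving structural failure time models. \textit{Communications in Statistics} \textbf{20}, 2609--2631.

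Seaman, S., Dukes, O., Keogh, R. and Vansteelandt, S. (2020). Adjusting for time-varying confounders in survival analysis using structural nested cumulative survival time models. \textit{Biometrics} \textbf{76}, 472--483.

van der Vaart, A. W. (1998). \textit{Asymptotic Statistics}. Cambridge: Cambridge University Press.

Vansteelandt, S. and Joffe, M. (2014). Structural nested models and G-estimation: the partially realized promise. \textit{Statistical Science} \textbf{29}, 707--731.

Yang, S., Pieper, K. and Cools, F. (2020). Semiparametric estimation of structural failure time models in continuous-time processes. \textit{Biometrika} \textbf{107}, 123--136.

Ying, A. and Tchetgen Tchetgen, E. J. (2023). Structural cumulative survival models for estimation of treatment effects accounting for treatment switching in randomized experiments. \textit{Biometrics} \textbf{79}, 1597--1609.

\end{document}
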